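\documentclass[prl,aps,a4paper,twocolumn,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\p}{\partial}
\newcommand{\Tin}{T^{\rm in}}
\newcommand{\Tout}{T^{\rm out}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Exact Energy Transport for Top-Down Holographic Junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conformal junction of two-dimensional field theories shares incident energy among its wires in universal proportions. We solve the dual gravitational scattering problem exactly, for energy pulses of any shape and amplitude, on smooth warped AdS$_2$ backgrounds with any number of wires and of extra dimensions. The transmission coefficients are the mutual conductances of the internal space, and the known thick-brane formula is the case in which this space is a line. As applications, we find heat-carrying black holes in closed form and compute the transmission matrix of half-BPS string junctions.
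\end{abstract}

\maketitle

\noindent\emph{1. Introduction and summary.--}
When critical quantum wires meet at a point, one of the simplest things to measure is how energy sent down one wire is distributed among all of them. At strong coupling this is hard to calculate. Holography turns it into a problem of classical gravity, but the geometries that string theory supplies depend on many coordinates and carry many matter fields. In this Letter we show that the problem nevertheless has an exact solution.

Consider $N$ two-dimensional conformal field theories (CFTs), with central charges $c_i$, on half-lines joined at a conformal junction. The fraction $\mathcal T_{i\to j}$ of energy that passes from wire $i$ to wire $j$ is fixed by the coefficients $c_{ij}$ of the stress-tensor two-point functions \cite{QRW,KM,MPR},
\begin{equation}\label{cij}
c_{ij}=c_i\,\mathcal T_{i\to j}\,,\qquad \sum_j c_{ij}=c_i\,.
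\end{equation}
In generic CFTs it does not depend on the incident state \cite{MPR}. An interface is the case $N=2$, where one writes $c_{12}=c_{LR}$.

For a thin brane of tension $\sigma$ between AdS$_3$ regions of radii $\ell_L$ and $\ell_R$, Ref.~\cite{BCGP} found
\begin{equation}\label{thick}
c_{LR}=\frac3G\Bigl(\frac1{\ell_L}+\frac1{\ell_R}+8\pi G\sigma\Bigr)^{-1}.
\end{equation}
Thin branes have since been studied in steady states \cite{BCP}, in pairs \cite{BK} and at multiway junctions \cite{LW,CKMMP}. Bachas, Baiguera, Chapman, Policastro and Schwartzman \cite{BBCPS} argued, by discretizing the geometry, that \eqref{thick} also holds for smooth domain walls of three-dimensional gravity if $\sigma$ is the integrated tension density. Arav \emph{et al.}~\cite{ABCPW} recently derived this from the zero-frequency linear response to a metric source. They wrote the answer as an integral of the warp factor and extended it to $d$-dimensional CFTs.

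These results for smooth walls are restricted to linear order, and to geometries that depend on one coordinate. Removing these restrictions is posed as an open problem in \cite{ABCPW}, and the second of them already in \cite{BBCPS}. The closest step was taken by Baig, Karch and Wang \cite{BKW}. They matched the separable super-Janus solution to an effective three-dimensional wall and applied \eqref{thick} to that wall.

Here we remove both restrictions. We take the ground state of the junction to be dual to a warped product
\begin{equation}\label{vac}
ds^2=a^2(y)\,ds^2_{{\rm AdS}_2}+g_{mn}(y)\,dy^mdy^n ,
\end{equation}
whose internal space $M$ has one throat for each wire. Think of $M$ as a conductor with conductivity $a^2$, and let $\psi_j$ be the potential when throat $j$ is held at unit voltage and the others are grounded,
\begin{equation}\label{psi}
\nabla\!\cdot(a^2\nabla\psi_j)=0\,,\qquad \psi_j\to\delta_{ij}\ \text{ in throat } i .
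\end{equation}
We will show that the spacetime dual to incident energy fluxes $\Tin_j$ is, without approximation,
\begin{subequations}\label{sol}
\begin{align}
ds^2&=a^2\bigl[2\,dv\,dr-(r^2-H)\,dv^2\bigr]\nonumber\\
&\quad+g_{mn}dy^mdy^n, \label{sola}\\
H&=48\pi\sum_j\frac{\Tin_j(v)}{c_j}\,\psi_j(y)\,, \label{solb}
\end{align}
\end{subequations}
with all matter fields left as in the ground state. The outgoing fluxes obey, at every instant,
\begin{subequations}\label{main}
\begin{align}
\Tout_i(t)&=\sum_j\frac{c_{ij}}{c_j}\,\Tin_j(t)\,, \label{maina}\\
c_{ij}&=c_i\,\delta_{ij}-\frac3G\int_M a^2\,\nabla\psi_i\cdot\nabla\psi_j\,, \label{mainb}
\end{align}
\end{subequations}
where $G$ is the higher-dimensional Newton constant. Equations \eqref{sol} and \eqref{main} are our main result. They need neither a consistent truncation nor separation of variables.

When $M$ is a line, \eqref{mainb} reduces to \eqref{thick}, which is therefore valid at finite amplitude. Constant fluxes give exact nonequilibrium steady states. For the half-BPS string junctions of six-dimensional supergravity we evaluate \eqref{mainb} in closed form, answering a question raised in \cite{CGHK}. We also prove that the null energy condition makes all $c_{ij}$ non-negative, and that smearing over the extra dimensions can only overestimate $c_{LR}$. Finally, at linear order, we extend the result of \cite{ABCPW} to top-down geometries for every $d$.

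Our incident states are conformal transforms of the vacuum, including thermal states. They realize every non-negative energy profile. We do not treat states in which bulk matter waves also strike the junction.

\vspace{10pt}
\noindent\emph{2. Warped AdS$_2$ junctions.--}
We work in Einstein gravity in $D\ge3$ dimensions, coupled at two-derivative order to scalars and $p$-form gauge fields. Potentials, gaugings and Chern-Simons couplings of the gauge fields are allowed, so that the bosonic sector of supergravity in Einstein frame is included. The AdS$_2$ in \eqref{vac} has unit radius. By SO(2,1) symmetry the scalars are functions on $M$, and each field strength can be written as
\begin{equation}\label{F}
F=F_0+{\rm vol}_2\wedge F_2\,,
\end{equation}
where ${\rm vol}_2$ is the AdS$_2$ volume form and $F_0,F_2$ are forms on $M$.

We assume that $M$ is smooth and connected, and compact apart from its $N$ throats. In throat $i$, as $\rho\to\infty$,
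\begin{equation}\label{throat}
a\to\ell_i\cosh\rho\,,\qquad g\to\ell_i^2\,d\rho^2+ds^2(X_i)\,,
\end{equation}
with relative corrections that vanish together with their first derivatives. The space $X_i$ is compact, and the AdS$_3$ radius $\ell_i$ may vary over it. The wires are undeformed CFTs, so no relevant couplings are switched on. Their central charges are \cite{BH}
\begin{equation}\label{BH}
c_i=\frac{3V_i}{2G}\,,\qquad V_i=\int_{X_i}\ell_i\,.
\end{equation}
For $D=3$ each $X_i$ is a point and $V_i=\ell_i$.

The potentials \eqref{psi} exist by a standard exhaustion argument, cf.~\cite{LT}. Cut off the throats at $\rho=\rho_c$ and solve the Dirichlet problem with boundary values $\delta_{ij}$. By the maximum principle the solution lies between $0$ and $1$. Equation \eqref{throat} gives $\nabla\cdot(a^2\nabla e^{-3\rho/2})<0$ for $\rho$ greater than some $\rho_0$, so a second use of the maximum principle yields
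\begin{equation}\label{barrier}
|\psi_j-\delta_{ij}|\le e^{-3(\rho-\rho_0)/2}\quad\text{in throat } i ,
\end{equation}
uniformly in $\rho_c$. A subsequence thus converges to a solution of \eqref{psi} as $\rho_c\to\infty$. This solution is unique, again by the maximum principle, and hence $\sum_j\psi_j=1$.

For any solution of $\nabla\cdot(a^2\nabla\psi)=0$ define the flux through throat $i$,
\begin{equation}\label{flux}
\Phi_i[\psi]=\oint_i a^2\,\p_n\psi\;dA\,,
\end{equation}
with $n$ the outward unit normal. It is the same on every cross-section. By \eqref{barrier} and interior gradient estimates, $\psi_j-\delta_{ij}$ and $\nabla\psi_j$ are both $O(e^{-3\rho/2})$, whereas $a^2=O(e^{2\rho})$. Green's identity therefore gives
\begin{equation}\label{C}
C_{ij}\equiv\int_M a^2\,\nabla\psi_i\cdot\nabla\psi_j=\Phi_i[\psi_j]\,.
\end{equation}
This is the conductance matrix of $M$. It is symmetric and its rows sum to zero. By Dirichlet's principle, $C_{ii}$ is the minimum of $\int a^2|\nabla\psi|^2$ over functions that have the same limits as $\psi_i$.

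\vspace{10pt}
\noindent\emph{3. An exact solution.--}
Linearized spin-2 modes on a warped product are known to be insensitive to the matter fields \cite{CEHS,BE}. To go beyond linear order we use a Kerr-Schild ansatz \cite{GG}, as was done for waves on flat domain walls in \cite{CG}.

With $v=t-z$ and $r=1/z$, the AdS$_2$ metric $(dz^2-dt^2)/z^2$ becomes $2\,dv\,dr-r^2dv^2$. We replace it by
\begin{equation}\label{gamma}
\gamma=2\,dv\,dr-\bigl[r^2-H(v,y)\bigr]dv^2 ,
\end{equation}
and keep the matter fields fixed in the coordinates $(v,r,y)$. Since $H$ does not depend on $r$, at each $y$ the metric $\gamma$ has scalar curvature $-2$ and volume form $dv\wedge dr$.

The Hodge dual of a form of type \eqref{F} depends on $\gamma$ only through this volume form. All matter equations and Bianchi identities therefore continue to hold. For the same reason the mixed components $T^A{}_B$ of the matter stress tensor are unchanged.

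It remains to compute the Ricci tensor. Let $\alpha,\beta$ label $(v,r)$, and define the matrices $K_m=\frac12(a^2\gamma)^{-1}\p_m(a^2\gamma)$. For a block-diagonal metric in which $g_{mn}$ depends only on $y$, the Gauss-Codazzi equations read
\begin{subequations}\label{GC}
\begin{align}
R^\alpha{}_\beta&=\frac{R^\alpha{}_\beta[\gamma]}{a^2}-\bigl(\nabla^mK_m+K_m\tr K^m\bigr)^\alpha{}_\beta\,,\label{GCa}\\
R_{\alpha m}&=D_\beta(K_m)^\beta{}_\alpha-\p_\alpha\tr K_m\,,\label{GCb}\\
R_{mn}&=R_{mn}[g]-\nabla_m\tr K_n-\tr(K_mK_n)\,,\label{GCc}
\end{align}
\end{subequations}
where $D$ and $\nabla$ are the connections of $\gamma$ and $g$. In our case
\begin{equation}\label{K}
(K_m)^\alpha{}_\beta=\p_m\!\log a\;\delta^\alpha_\beta+\tfrac12\,\p_mH\;k^\alpha k_\beta\,,
\end{equation}
with $k_\alpha=\p_\alpha v$ and $k^\alpha=\gamma^{\alpha\beta}k_\beta=\delta^\alpha_r$.

Because $k$ is null, $H$ drops out of $\tr K_m$ and $\tr(K_mK_n)$, and hence out of \eqref{GCc}. Being a null gradient, $k$ is affinely geodesic. Also $D_\alpha k^\alpha=0$, since $\det\gamma=-1$, and $k^\alpha\p_\alpha H=0$. Thus \eqref{GCb} vanishes. The only change is in \eqref{GCa},
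\begin{equation}\label{dR}
\delta R^\alpha{}_\beta=-\frac1{2a^2}\,\nabla\!\cdot(a^2\nabla H)\;k^\alpha k_\beta\,.
\end{equation}
The full nonlinear field equations are therefore equivalent to
\begin{equation}\label{Laplace}
\nabla\!\cdot(a^2\nabla H)=0\,.
\end{equation}
Here $v$ is only a parameter. The solution that tends to given functions $H_i(v)$ in the throats is
\begin{equation}\label{H}
H(v,y)=\sum_jH_j(v)\,\psi_j(y)\,.
\end{equation}

The reduction to one linear equation survives higher-derivative corrections, by a boost-weight argument of the kind used in \cite{CGHP}. The ansatz is covariant under $(v,r)\to(v/\lambda,\lambda r)$ if $r$ and $\p_v$ have weight $1$ and $H$ has weight $2$. A tensor component with $n_v$ lower $v$ indices and $n_r$ lower $r$ indices has weight $n_v-n_r$. At any order in derivatives the field equations are polynomial in $r$, $H$ and the derivatives of $H$. So $H$ can enter only the $vv$ Einstein equation, and only linearly, with no factor of $r$ or $\p_v$. The operator in \eqref{Laplace} will be corrected, and in what follows we keep to two derivatives.

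\vspace{10pt}
\noindent\emph{4. Scattering at finite amplitude.--}
We now identify the boundary state. The boundary metric $\gamma_i$ of throat $i$ is \eqref{gamma} with $H=H_i(v)$. Choose an increasing function $f_i$ with Schwarzian derivative
\begin{equation}\label{Sch}
\{f_i,v\}=-\tfrac12H_i(v)\,,
\end{equation}
and trade $r$ for a null coordinate $u$ through
\begin{equation}\label{ru}
r=\frac{2f_i'(v)}{f_i(u)-f_i(v)}+\frac{f_i''(v)}{f_i'(v)}\,.
\end{equation}
Under this familiar AdS$_2$ substitution the coefficient of $dv^2$ becomes $H_i+2\{f_i,v\}=0$, which leaves
\begin{equation}\label{bdy}
\gamma_i=-\frac{4f_i'(u)f_i'(v)}{[f_i(u)-f_i(v)]^2}\,du\,dv\,.
\end{equation}
This is conformal to a flat wire $x>0$, with $u=t+x$ and $v=t-x$.

Near the junction \eqref{ru} gives $r=1/x+O(x)$ for every $i$. All the wires thus end at $r=\infty$, where they share the same time $t=v$. The junction is static, and the metric approaches the ground state there up to terms of relative order $H/r^2$, so no defect coupling is turned on. Since the limits $H_i$ are constant on $X_i$, no Kaluza-Klein mode is sourced in the throats either.

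The stress tensor of wire $i$ in the frame $\gamma_i$ is the renormalized Brown-York tensor \cite{BKr,dHSS}, integrated over a distant cross-section of the throat,
\begin{equation}\label{BY}
T^\alpha{}_\beta=-\frac1{8\pi G}\oint_ia^2\,n^m(K_m)^\alpha{}_\beta\,dA+\text{pure trace}.
\end{equation}
The counterterms contribute only to the trace, because they are built from a two-dimensional metric of constant curvature and from scalars that are constant on it. By \eqref{K} the traceless part of the stress tensor is
\begin{equation}\label{Tgamma}
-\frac{\Phi_i[H]}{16\pi G}\;dv^2 ,
\end{equation}
independently of the cutoff.\footnote{The Fefferman-Graham expansion gives the same answer. The mode of $H$ that is constant on $X_i$ behaves as $H_i-2e^{-2\rho}\Phi_i/V_i$. It adds $-\Phi_i\,dv^2/2V_i$ to the coefficient $g_{(2)}$ of the unit-radius three-dimensional metric. Multiplying by $c_i/12\pi$ gives \eqref{Tgamma}.}

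To pass to the flat frame we include the Weyl anomaly. In the coordinates $f_i(u),f_i(v)$ the conformal factor in \eqref{bdy} is that of Poincar\'e AdS$_2$, whose anomalous contribution is pure trace. Returning to $u,v$ adds $-\frac{c_i}{24\pi}\{f_i,\cdot\,\}$ to each chiral component. The incoming and outgoing energy fluxes $T_{uu}$ and $T_{vv}$ are therefore
\begin{subequations}\label{inout}
\begin{align}
\Tin_i(u)&=\frac{c_i}{48\pi}H_i(u)\,,\label{in}\\
\Tout_i(v)&=\frac{c_i}{48\pi}H_i(v)-\frac1{16\pi G}\sum_jC_{ij}H_j(v)\,,\label{out}
\end{align}
\end{subequations}
where we used \eqref{C} and \eqref{H}. The first equation turns \eqref{H} into \eqref{solb}. Inserting it in the second gives \eqref{main}. Energy conservation and detailed balance follow from $\sum_iC_{ij}=0$ and $C_{ij}=C_{ji}$.

We must still check that this is the solution selected by causality. Let the incident fluxes vanish for $u<0$, and take $f_i(u)=u$ there. Equation \eqref{Sch} is solved by $f_i'=\xi_i^{-2}$, where $4\xi_i''=H_i\xi_i$ and $\xi_i=1$ for $u<0$. If $\Tin_i\ge0$ then $\xi_i\ge1$, so $f_i$ exists for all $u$, however large the pulse. Negative fluxes are also allowed as long as $\xi_i$ has no zero.

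For $v<0$ the bulk is now exactly the ground state, and this region contains all slices with $t<0$. On them \eqref{ru} reduces to $v+2/r=f_i(u)$, and $v+2/r$ is the incoming null coordinate of the vacuum. The initial state is thus the vacuum, with an independent conformal map $f_i$ applied to the incoming movers of each wire. Each map is the identity near the junction. In other words, the initial data consist of boundary gravitons \cite{BH,Ban} that have not yet arrived, and of nothing else. Equation \eqref{sol} is their time evolution, and it is smooth across the future Poincar\'e horizon $r=0$.

This also explains why two earlier prescriptions agree, a point left open in \cite{ABCPW}. The deformation $H\,dv^2$ moves into the horizon, so the no-outgoing-wave condition of \cite{BCGP,BBCPS} is a consequence of the initial data. The same deformation can be read as a source $H_i\,dv^2$ for the boundary metric. The $dt\,dz$ component of its zero mode is the source used in \cite{ABCPW}.

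For $D=3$ the internal metric is $dy^2$ and $\psi_R'\propto a^{-2}$, so that
\begin{equation}\label{3d}
c_{LR}=\frac3G\Bigl(\int_{-\infty}^\infty\frac{dy}{a^2}\Bigr)^{-1},
\end{equation}
which is the form found at linear order in \cite{ABCPW}. Pure AdS$_3$ has $\int dy/a^2=2/\ell$ and is transparent, as it must be. The tension density of \cite{BBCPS} is $d\sigma/dy=T^y{}_y-T^t{}_t$, and Einstein's equations give
\begin{equation}
8\pi G\,\frac{d\sigma}{dy}=\frac1{a^2}-\Bigl(\frac{a'}a\Bigr)' .
\end{equation}
Since $a'/a$ runs from $-1/\ell_L$ to $1/\ell_R$, integrating over $y$ turns \eqref{3d} into \eqref{thick}.

\vspace{10pt}
\noindent\emph{5. Steady states.--}
A heat bath of temperature $\Theta_i$ at the far end of wire $i$ corresponds to $f_i=e^{2\pi\Theta_iu}$, that is to $H_i=(2\pi\Theta_i)^2$. The solution \eqref{sol} is then stationary, and the net heat current into wire $i$ is
\begin{equation}\label{J}
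\Tout_i-\Tin_i=\frac\pi{12}\sum_jc_{ij}\,(\Theta_j^2-\Theta_i^2)
\end{equation}
for arbitrary temperature differences. This is the law predicted by CFT \cite{BDV}, which was obtained in gravity for thin branes in \cite{BCP}.

The Janus interface \cite{BGH} gives a simple example. Its dilaton obeys $(a^2\phi')'=0$, which is Eq.~\eqref{Laplace}. The steady state is therefore \eqref{sola} with
\begin{equation}\label{Janus}
\frac H{4\pi^2}=\frac{(\phi_R-\phi)\,\Theta_L^2+(\phi-\phi_L)\,\Theta_R^2}{\phi_R-\phi_L}\,.
\end{equation}
At equal temperatures this is the static Janus black hole of \cite{BGJ}.

The steady states are black holes in general. Along a future-directed causal curve $v$ does not decrease, and $2\,dr\le(r^2-H)\,dv$. Since $H\ge(2\pi\Theta_{\min})^2$, nothing escapes from $r<2\pi\Theta_{\min}$. From $r>\sqrt H$, on the other hand, one can reach the junction at fixed $y$. The event horizon lies between these two surfaces. It cannot coincide with the surface $r^2=H$, on which $\p_v$ is null, unless all temperatures are equal, because the normal to that surface has squared norm $|\nabla H|^2$. So when heat flows the horizon is not generated by $\p_v$, as for the flowing funnels constructed numerically in \cite{FMS}.

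\vspace{10pt}
\noindent\emph{6. Supersymmetric junctions.--}
We next apply \eqref{mainb} to geometries that are not domain walls. The regular half-BPS string junctions of type IIB supergravity on $T^4$ or K3 were constructed in \cite{CGHK,CDGG}; see Sec.~2 of \cite{CDG} for a summary. Their six-dimensional metric is
\begin{equation}
ds^2=a^2\,ds^2_{{\rm AdS}_2}+b^2\,ds^2_{S^2}+e^{2\omega}|dw|^2 ,
\end{equation}
where $w$ lies in the upper half-plane and the sphere shrinks smoothly on the real axis. We need only two facts. First, $h=ab$ is harmonic,
\begin{equation}\label{h}
h=\sum_{j=1}^Nh_j\,,\qquad h_j=\frac{q_j\,{\rm Im}\,w}{|w-w_j|^2}\,,
\end{equation}
with $w_j$ real and $q_j>0$. Second, each pole $w_j$ is an AdS$_3\times S^3$ throat, whose radius $\ell_j$ is fixed by its three-form charges. By \eqref{BH}, $c_j=3\pi^2\ell_j^4/G$.

For functions that are constant on $S^2$, Eq.~\eqref{psi} becomes $\vec\p\cdot(h^2\vec\p\psi)=0$ in the flat $w$ plane. As noted for super-Janus in \cite{BKW}, this says that $h\psi$ is harmonic. Hence
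\begin{equation}
\psi_j=h_j/h\,.
\end{equation}
Indeed this ratio tends to $\delta_{ij}$ at $w_i$. It is also a smooth function of ${\rm Re}\,w$ and $({\rm Im}\,w)^2$, and so is regular where the sphere shrinks.

To find the flux for $i\ne j$, put $w=w_i+\varrho e^{i\vartheta}$ and $w_{ij}=w_i-w_j$. As $\varrho\to0$ we have $h\simeq q_i\sin\vartheta/\varrho$ and $h_j\simeq q_j\varrho\sin\vartheta/w_{ij}^2$. The outward direction is that of decreasing $\varrho$, so
\begin{equation}
\begin{aligned}
C_{ij}&=4\pi\int_0^\pi\varrho\,d\vartheta\,\bigl(h_j\p_\varrho h-h\,\p_\varrho h_j\bigr)\\
&=-4\pi^2q_iq_j/w_{ij}^2\,.
\end{aligned}
\end{equation}
The transmission coefficients of the whole family are thus
\begin{equation}\label{BPS}
c_{ij}=\frac{12\pi^2}G\,\frac{q_iq_j}{w_{ij}^2}\,,\qquad
\mathcal T_{i\to j}=\frac{4\,q_iq_j}{\ell_i^4\,w_{ij}^2}\,,
\end{equation}
and the reflection coefficients follow from \eqref{cij}.

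As a check, the super-Janus solution has two poles, which can be placed at $\pm1$ with $q_1=q_2=\ell^2/\Gamma$. Here $\Gamma$ measures the jump of the moduli, and equals $\cosh\psi\cosh\theta$ in the notation of \cite{BKW}. Equation \eqref{BPS} gives $\mathcal T=\Gamma^{-2}$. This agrees with both the effective-wall and the free-field results of that paper.

For $N\ge4$, Eq.~\eqref{BPS} makes a prediction with no free parameters. Take any four wires, with $w_1<w_2<w_3<w_4$. The identity $w_{13}w_{24}=w_{12}w_{34}+w_{14}w_{23}$ implies Ptolemy's relation
\begin{equation}\label{Ptolemy}
\frac1{\sqrt{c_{13}\,c_{24}}}=\frac1{\sqrt{c_{12}\,c_{34}}}+\frac1{\sqrt{c_{14}\,c_{23}}}\,,
\end{equation}
whatever the charges and moduli.

\vspace{10pt}
\noindent\emph{7. Bounds.--}
The averaged null energy condition of the CFT requires $c_{ij}\ge0$ for all $i,j$ \cite{MPR}. For $i\neq j$ this is automatic. The cut-off potential $\psi_j$ is non-negative and vanishes at the end of throat $i$, so its outward flux there cannot be positive. The sign survives the limit $\rho_c\to\infty$, because the flux can be evaluated on a fixed cross-section.

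Positivity of the reflected energy is the statement
\begin{equation}\label{refl}
C_{ii}\le V_i/2\,.
\end{equation}
We derive it from the $D$-dimensional null energy condition, by using a light front to build a trial potential.

Write a patch of AdS$_2$ in \eqref{vac} as $-d\tau^2+\sin^2\!\tau\,d\chi^2$, with $0<\tau<\pi$. At time $\tau_0$ send light rays orthogonally inward from the cross-section $\rho=\rho_c$ of throat $i$. The front reaches a point $y$ at the time $\tau(y)$, equal to $\tau_0$ plus the distance from the cross-section in the optical metric $g/a^2$. Its area element is $a\sin\tau\,d\chi\,dA$. By \eqref{throat}, its initial expansion per unit $\tau$ is
\begin{equation}
\cot\tau_0-[1+o(1)]\cosh\rho_c\,.
\end{equation}
Fix a small $\epsilon>0$ and choose $\cot\tau_0=(1-\epsilon)\cosh\rho_c$. For large $\rho_c$ the expansion starts negative, and by Raychaudhuri's equation it stays negative. Rays that leave the front only reduce its area further. The integral $A(\tau)=\oint a\,dA$ over the level set $\tau(y)=\tau$ therefore obeys
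\begin{equation}\label{area}
A(\tau)\sin\tau\le A(\tau_0)\sin\tau_0=\frac{V_i+o(1)}{1-\epsilon}\,.
\end{equation}

The front cannot run off to infinity in another throat before $\tau=\pi$. To see this, suppose that it first touches a distant cross-section $\rho=\rho_c'$ at time $\tau$. It is tangent from the inside, so its expansion at that point is at least $\cot\tau+[1+o(1)]\cosh\rho_c'$. Since the expansion is negative, $\tau\to\pi$ as $\rho_c'\to\infty$.

Now set $\psi=\cos^2(\tau/2)/\cos^2(\tau_0/2)$ where $\tau_0\le\tau(y)\le\pi$. Extend it by $1$ in the rest of throat $i$ and by $0$ where $\tau(y)>\pi$. By the previous paragraph it has the same limits as $\psi_i$. Using $|\nabla\tau|=1/a$ and the coarea formula, Dirichlet's principle gives
\begin{equation}
C_{ii}\le\int_{\tau_0}^\pi\frac{A(\tau)\sin^2\!\tau}{4\cos^4(\tau_0/2)}\,d\tau\le\frac{V_i+o(1)}{2(1-\epsilon)}\,.
\end{equation}
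Letting $\rho_c\to\infty$ and then $\epsilon\to0$ proves \eqref{refl}. In particular $0\le c_{ij}\le\min(c_i,c_j)$, and the upper bound is attained by AdS$_3\times X$.

Dirichlet's principle also tells us what is lost by smearing an interface over the extra dimensions. Let $\rho$ be any function on $M$ that runs from $-\infty$ in one throat to $+\infty$ in the other, and put $W(\rho)=\oint a^2|\nabla\rho|\,dA$ on its level sets. A trial potential $\psi(\rho)$ has energy $\int W\psi'^2d\rho$. Minimizing this gives
\begin{equation}\label{smear}
c_{LR}\le\frac3G\Bigl(\int\frac{d\rho}{W(\rho)}\Bigr)^{-1}.
\end{equation}
The right-hand side is the thick-brane formula \eqref{3d} for the smeared conductivity $W$. It is exact if and only if $\psi_R$ is a function of $\rho$. This is the case for the foliation of super-Janus used in \cite{BKW}, which is why the effective wall gave the correct answer there.

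\vspace{10pt}
\noindent\emph{8. Higher dimensions.--}
At linear order the method extends to $d$-dimensional CFTs. Replace AdS$_2$ by AdS$_d$ in \eqref{vac} and \eqref{F}, keeping \eqref{throat}. We adopt the prescription of \cite{ABCPW}. One turns on the mode
\begin{equation}
\delta\gamma=2\beta(y)\,z^{d-2}\,dt\,dz
\end{equation}
with a source on one side only, and divides the resulting energy flux by the flux that the same source drives in the homogeneous theory.

At fixed $y$ this mode is transverse and traceless, and it is generated by a shift of $t$ proportional to $z^{d+1}$. It therefore changes neither the volume form nor $R^\alpha{}_\beta[\gamma]$. Equations \eqref{GC} hold for any $d$, and at first order they give $\nabla\cdot(a^d\nabla\beta)=0$ with the matter unperturbed, in agreement with \cite{BE}.

Define $\psi_i$, $\Phi_i$ and $C_{ij}$ as in Sec.~2 but with conductivity $a^d$, using $e^{-3d\rho/4}$ as the barrier, and let $V_i=\int_{X_i}\ell_i^{d-1}$. A source in throat $i$ gives $\beta\propto\psi_i$. By \eqref{BY} with $a^2\to a^d$, the energy flux in throat $j\ne i$ is proportional to $\Phi_j[\psi_i]=C_{ij}$. In the homogeneous theory this flux equals $-V_i/I_d$, where
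\begin{equation}
I_d=\int_{-\infty}^\infty\frac{d\rho}{\cosh^d\!\rho}=\int_0^\pi\sin^{d-1}\!\tau\,d\tau\,.
\end{equation}
Taking the ratio, we find
\begin{equation}\label{Td}
\mathcal T_{i\to j}=-\frac{I_d}{V_i}\int_Ma^d\,\nabla\psi_i\cdot\nabla\psi_j\,.
\end{equation}
When $M$ is a line this is the formula of \cite{ABCPW}. A Dirichlet integral of the same kind controls the graviton mass in the AdS$_4$ throats of \cite{BL}.

The proof of \eqref{refl} carries over as well. The transverse area element now contains $(a\sin\tau)^{d-1}dA$, and the trial potential has $d\psi/d\tau\propto\sin^{d-1}\!\tau$. The result is $C_{ii}\le V_i/I_d$, that is, $\sum_{j\ne i}\mathcal T_{i\to j}\le1$.

\vspace{10pt}
\noindent\emph{9. Outlook.--}
We assumed that $M$ is smooth. In backgrounds with localized branes the solution of Sec.~3 remains valid away from the sources, but a boundary condition for $H$ has to be supplied at them. States that carry charge or bulk matter waves, and finite amplitudes for $d>2$, need a more general ansatz.

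Since the metrics \eqref{sol} are explicit, they can be used to follow the entanglement and the entropy produced when a pulse splits at a junction. It would also be worth testing \eqref{Ptolemy} in field theory. The transmission of super-Janus is the same at weak and strong coupling \cite{BKW}, and if a non-renormalization theorem is responsible, Ptolemy's relation may hold beyond supergravity.

\end{document}
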